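# Linear, length-preserving and unconditionally energy-dissipative finite element methods of every order for the Landau–Lifshitz–Gilbert equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** For all integers $k,r\ge1$ we construct a linearly implicit finite element method for the Landau–Lifshitz–Gilbert equation, of order $k$ in time and degree $r$ in space. It preserves unit length at the nodes. It dissipates the unmodified Dirichlet energy for every step size, on shape-regular meshes without any angle condition. For finite-energy data, subsequences converge to weak solutions. For smooth solutions, the $H^1$ error is $O(\tau^k+h^r)$. None of these results requires a relation between $\tau$ and $h$, quasi-uniformity, or a lower bound on the positive damping parameter.

## 1. Introduction

We consider the Landau–Lifshitz–Gilbert (LLG) equation

$$\partial_tu=-\beta\,u\times\Delta u-\gamma\,u\times(u\times\Delta u),\qquad |u|=1,\tag{1}$$

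with $\gamma>0$ and $\beta\in\mathbb R$. The domain $\Omega$ is a bounded Lipschitz polytope in $\mathbb R^d$ with homogeneous Neumann conditions, or a flat torus. The case $\beta=0$ is the harmonic map heat flow. Solutions dissipate $E(u)=\frac12\int_\Omega|\nabla u|^2$.

One would like a method that solves only linear systems, keeps $|u|=1$, dissipates $E$ for every step size, and has high order. Huang, Li, Li, Wang and Yang [13] obtain the first three properties at lowest order. They close by identifying higher-order renormalized finite element methods with these properties as an open challenge. We construct such methods for all orders.

### Previous results

*First order.* Alouges' tangent plane scheme [3] is linear, preserves nodal length and converges to weak solutions. Its unconditional dissipation relies on $P_1$ elements and an angle condition [7]. The schemes of [13, 16] also preserve both structures, and [13] gives an $O(\tau+h^2)$ error in $L^2$ in two dimensions when $h^2\lesssim\tau\lesssim h^{\epsilon}$. Cai and Yang [10] removed the coupling between $\tau$ and $h$ for $\beta=0$, with $Q_1$ elements on quasi-uniform Cartesian meshes.

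*Second order.* The midpoint rule [8] preserves both structures but requires nonlinear solves. The linear $P_1$ scheme of [4] is formally of almost second order. The linear BDF2 scheme of [2] converges unconditionally to weak solutions but does not enforce the constraint. Li, Liu, Tang and Yang [17] give a second-order implicit–explicit method with both structures for gradient flows of vector fields.

*Higher order.* Akrivis, Feischl, Kovács and Lubich [1] prove $H^1$ errors $O(\tau^k+h^r)$ for linearly implicit BDF methods with $k\le5$, on quasi-uniform meshes and under step size restrictions. Their methods do not preserve length. For $k\ge3$ they need a lower bound on the damping and obtain no energy inequality. Huang, Li, Li and Shen [14] reduce this lower bound for normalized time discretizations. Gui, Li and Wang [12] prove error bounds for renormalized high-degree tensor-product elements when $\beta=0$ and $\tau\gtrsim h^{r+1}$.

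### What is new

To our knowledge, no linear method of order above two was known to preserve both structures unconditionally, even for $\beta=0$. Theorem 1 gives all orders and removes the angle condition. It also proves both weak convergence and optimal $H^1$ rates for the same method, without step size restrictions.

The method applies an explicit Runge–Kutta scheme to the equation with a filtered torque $u\times\Delta u$, and then normalizes. Rational filters of this kind are the TASE operators of Bassenne, Fu and Mani [9], here in the single-matrix form of Calvo, Fu, Montijano and Rández [18]. We add three ingredients.

1. The filter is built from $-\Delta+|\nabla m|^2$, where $m$ is the current iterate. The quadratic form of this operator controls every nonlinear remainder, including the energy created by normalization.
2. The precession term is filtered twice, which keeps it exactly skew-symmetric.
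3. Nodal increments are capped, which makes the nonlinear estimates global.

The error analysis is a discrete version of the relative energy argument for weak–strong uniqueness [11]. It needs no smallness of the error, so it needs no bootstrap through inverse inequalities.

## 2. The method and the theorem

### Finite elements

Let $\hat K$ be a simplex or a cube. Fix a polynomial space $\hat V$, a unisolvent set of nodes in $\hat K$, and positive quadrature weights at these nodes. Meshes are conforming and shape-regular, and their cells $K$ are affine images of $\hat K$. Put $h_K=\operatorname{diam}K$ and $h=\max h_K$. With $P_{-1}=\{0\}$, we assume:

- **(F1)** $P_r\subset\hat V$, and the nodal interpolant $I_hf$ of a continuous function is continuous.
- **(F2)** The quadrature is exact on $\hat V$ and on $P_{r-2}\cdot\hat V$.
- **(F3)** A function in $\hat V$ whose gradient vanishes at all nodes is constant.

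Condition (F2) is the mass-lumping condition of [15]. The assumptions hold for $P_1$ with the vertex rule and for $Q_r$ with Gauss–Lobatto nodes. Section 7 constructs simplicial elements for every $r$. The *Cartesian case* means Gauss–Lobatto $Q_r$ elements on axis-parallel boxes. Put $\ell=r+1$ in the Cartesian case and $\ell=r$ otherwise.

Let $V_h$ be the finite element space, and let $\mathcal M_h$ be the set of $m\in V_h^3$ with $|m(z)|=1$ at every node $z$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm. Their cellwise quadrature versions are $(\cdot,\cdot)_h$ and $\|\cdot\|_h$.

Unless stated otherwise, products and nonlinear functions of finite element functions are formed **node by node**. Define

$$(Av,w)_h=(\nabla v,\nabla w),\qquad T(v)=-v\times Av.$$

### One time step

Fix an explicit $s$-stage Runge–Kutta method $(a_{ij},b_j)$ of order $k$. Such methods exist for every $k$ [19]. Put

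$$a_{s+1,j}=b_j,\qquad \mu=\Big(3\max_i\sum_j|a_{ij}|\Big)^{-1},\qquad \sigma(x)=\frac{x}{\max(1,|x|/\mu)}.$$

Fix $\kappa\ge1$. Given $m\in\mathcal M_h$ and $\tau>0$, define scalar operators, acting componentwise, by

$$(Sv,w)_h=(\nabla v,\nabla w)+(|\nabla m|^2v,w)_h,\qquad R=(I+\kappa\tau S)^{-1},\qquad \Psi=I-(I-R)^k.$$

The step $m\mapsto m^+$ is

$$
\begin{aligned}
U_i&=m+\sum_{j<i}a_{ij}\,\sigma(\xi_j)\times U_j &&(1\le i\le s+1),\\
\zeta_i&=\tau\Psi T(U_i),\qquad \xi_i=\gamma\zeta_i+\beta\Psi\big(\sigma(\zeta_i)\times U_i\big)&&(1\le i\le s),\\
m^+&=U_{s+1}/|U_{s+1}|.
\end{aligned}\tag{2}
$$

Besides explicit operations, a step requires at most $6sk$ scalar linear solves. All of them use the same sparse symmetric positive definite matrix.

For an arbitrary partition $0=t_0<t_1<\cdots$ of $[0,t_*]$, let $m^{n+1}=(m^n)^+$ with step $\tau_n=t_{n+1}-t_n$. Put $\tau_{\max}=\max_n\tau_n$.

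Following [5], a *weak solution* with datum $u_0$ is a map $u\in L^\infty(0,t_*;H^1)\cap H^1(0,t_*;L^2)$ with $|u|=1$ and $u(0)=u_0$ such that
$$\mathcal T=(\beta^2+\gamma^2)^{-1}(\gamma\,u\times\partial_tu-\beta\,\partial_tu)$$
satisfies

$$\iint\mathcal T\cdot\phi=-\sum_j\iint(u\times\partial_ju)\cdot\partial_j\phi\qquad\text{for all }\phi\in L^2(0,t_*;H^1),\tag{3}$$

$$E(u(t))+\gamma\int_0^t\|\mathcal T\|^2\le E(u_0)\qquad\text{for all }t.\tag{4}$$

**Theorem 1.** There is $\kappa_0$, depending only on $\beta$, $\gamma$, the Runge–Kutta method, the reference element and the shape-regularity constant, such that the following hold for each fixed $\kappa\ge\kappa_0$.

**(a) Structure.** For all $\tau>0$ and $m\in\mathcal M_h$, the step is well defined, $m^+\in\mathcal M_h$, and

$$E(m^+)+\frac{\gamma\tau}{2}\big((I+R)\Psi T(m),T(m)\big)_h\le E(m).\tag{5}$$

In particular, $E$ decreases strictly unless $m$ is a discrete harmonic map, that is, unless $T(m)=0$.

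**(b) Finite-energy data.** Let $h\to0$ and $\tau_{\max}\to0$ in any manner, and let $m^0\in\mathcal M_h$ converge to $u_0$ in $H^1$. Then a subsequence of the piecewise linear time interpolants converges to a weak solution, in $C([0,t_*];L^2)$ and weakly in $H^1(\Omega\times(0,t_*))$.

**(c) Smooth solutions.** Let $u\in C^\infty(\overline\Omega\times[0,t_*])^3$ solve (1). For all meshes, all time partitions and all $m^0\in\mathcal M_h$,

$$\max_n\|m^n-I_hu(t_n)\|_{H^1}\le C\big(\|m^0-I_hu(0)\|_{H^1}+\tau_{\max}^k+h^\ell\big),\tag{6}$$

where $C$ depends only on $u,\Omega,t_*,\kappa$ and the data that determine $\kappa_0$. For $m^0=I_hu(0)$, the error $m^n-u(t_n)$ is therefore $O(\tau_{\max}^k+h^r)$ in $H^1$. In the Cartesian case it is also $O(\tau_{\max}^k+h^{r+1})$ in $L^2$.

**Scope.** As in [13], we treat the exchange energy only. The proof of (c) uses finitely many derivatives of $u$, but we do not minimize their number. The extra power of $h$ in $L^2$ is claimed only in the Cartesian case. We do not compute a numerical value of $\kappa_0$.

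## 3. Local estimates

Constants $c$, and those implicit in $\simeq$, depend only on the data listed for $\kappa_0$. They are **independent of $\kappa$ and of the exact and discrete solutions**. Constants $C$ may also depend on $\kappa$, $\Omega$, $t_*$ and the fixed functions under consideration.

For a vector- or matrix-valued finite element function $v$, define piecewise constant functions by

$$\bar v|_K=\max_z|v(z)|,\qquad Dv|_K=h_K^{-1}\max_{z,y}|v(z)-v(y)|,\qquad D_mv=Dv+\bar v\,Dm,$$

where $z,y$ range over the nodes of $K$. Scaling gives $|v|\le c\bar v$ and $|\nabla v|\le cDv$, as well as $\|\bar v\|\simeq\|v\|\simeq\|v\|_h$ and $\|Dv\|\simeq\|\nabla v\|$. Nodal operations obey

$$D(vw)\le\bar v\,Dw+\bar w\,Dv,\qquad D(F(v))\le\operatorname{Lip}(F)\,Dv.$$

Put $|v|_S^2=(Sv,v)_h$. The operators $S,R,\Psi$ commute and are self-adjoint for $(\cdot,\cdot)_h$. Since $\Psi=R\sum_{j=0}^{k-1}(I-R)^j$ and $\kappa\tau SR=I-R$,

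$$0<R\le\Psi\le I,\qquad\Psi\le kR,\qquad0\le\tau S\Psi\le k\kappa^{-1}(I-R).\tag{7}$$

**Lemma 2.** For $m\in\mathcal M_h$ we have $|v|_S\simeq\|D_mv\|$.

*Proof.* The bound $|v|_S\le c\|D_mv\|$ is immediate. By (F3) and scaling, each cell has a node $z$ with $Dm\le c|\nabla m|_K(z)|$. Moreover $\bar v\le|v(z)|+h_KDv$ and $h_KDm\le2$. Hence $\bar v\,Dm\le c|\nabla m|_K(z)|\,|v(z)|+2Dv$. Square and integrate, using positivity of the weights. ∎

Let $T(v,w)=-\frac12(v\times Aw+w\times Av)$, so that $T(v)-T(w)=T(v+w,v-w)$.

**Lemma 3.** For $v,w,\phi\in V_h^3$,
$$|(T(v,w),\phi)_h|\le c\int(\bar v\,Dw+\bar w\,Dv)\,D\phi.$$

*Proof.* The local stiffness entries $\alpha^K_{zy}$ are symmetric and bounded by $c|K|h_K^{-2}$. With subscripts denoting nodal values,
$$J_{zy}=v_z\times w_y+w_z\times v_y=v_z\times(w_y-w_z)+w_z\times(v_y-v_z)$$
is antisymmetric in $z,y$. Therefore
$$(T(v,w),\phi)_h=\tfrac14\sum_K\sum_{z,y}\alpha^K_{zy}\,J_{zy}\cdot(\phi_y-\phi_z),$$
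which gives the bound. ∎

Call $F:\mathbb S^2\times\mathbb R^j\to\mathbb R^3$ *tame* if it is globally Lipschitz and its restriction to $\mathbb S^2\times\{|x|\le\mu\}$ is smooth.

**Lemma 4.** Let $F$ be tame, $m\in\mathcal M_h$, and $x,y\in V_h^j$ with $\bar x\le\mu/2$. Put
$$\delta=F(m,x+y)-F(m,x),\qquad q=\delta-\partial_xF(m,0)y.$$
Then, with constants depending on $F$,

$$
\begin{aligned}
\bar\delta&\le c\bar y,& D_m\delta&\le c(D_my+\bar y\,Dx),\\
\bar q&\le c(\bar x+\bar y)\bar y,\qquad& Dq&\le c(\bar x+\bar y)D_my+c\bar y\,Dx.
\end{aligned}
$$

*Proof.* On a cell with $\bar y\le\mu/2$, apply the product and chain rules for $D$ to
$$\delta=\int_0^1\partial_xF(m,x+ty)y\,dt,\qquad q=\int_0^1\!\!\int_0^1\partial_x^2F\big(m,t'(x+ty)\big)[x+ty,y]\,dt'dt.$$
On any other cell, the Lipschitz property gives $\bar\delta+\bar q\le c\bar y$ and $D\delta+Dq\le c(Dm+Dx+D_my)$. The claims follow because $1\le2\bar y/\mu$ there. ∎

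Write $\xi=(\xi_1,\dots,\xi_s)$. The first line of (2) has the form $U_i=M_i(\xi)m$, where the matrix $M_i$ is a polynomial in $\sigma(\xi_1),\dots,\sigma(\xi_{i-1})$. By induction, its operator norm distance from $I$ is at most $\frac13\cdot\frac32=\frac12$. Thus $\frac12\le|U_i|\le\frac32$ at the nodes, and

$$m^+=G(m,\xi):=\frac{M_{s+1}(\xi)m}{|M_{s+1}(\xi)m|}$$

is well defined. The maps $M_i(\xi)m$, $\sigma(\zeta_i)\times M_i(\xi)m$ and $G(m,\xi)$ are tame, and

$$G(m,0)=m,\qquad\partial_\xi G(m,0)\eta=\sum_ib_i\,\eta_i\times m.\tag{8}$$

## 4. Energy dissipation

Write $T_i=T(U_i)$ and $X=|\zeta_1|_S$. Note that $U_1=m$. Lemmas 2 and 4 with $x=0$, together with $|\Psi v|_S\le|v|_S$, give

$$|U_i-m|_S\le c\sum_{j<i}|\xi_j|_S,\qquad|\xi_i|_S\le c|\zeta_i|_S+c\sum_{j<i}|\xi_j|_S.$$

Since the $U_i$ are bounded, Lemmas 2 and 3 give
$$|(T_i-T_1,\phi)_h|\le c|U_i-m|_S\,|\phi|_S.$$
For $v=\zeta_i-\zeta_1$ we have $|v|_S^2=(T_i-T_1,\tau S\Psi v)_h$. By (7), $|v|_S\le c\kappa^{-1}|U_i-m|_S$. Induction on $i$ now yields

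$$|\zeta_i|_S+|\xi_i|_S+|U_i-m|_S\le cX,\qquad|(T_i-T_1,\phi)_h|\le cX|\phi|_S.\tag{9}$$

By (8) and Lemma 4, $m^+-m=\sum_ib_i\,\xi_i\times m+q$, where

$$\|\nabla(m^+-m)\|\le cX,\qquad|(\nabla m,\nabla q)|\le c\int Dm\,\bar\xi\,D_m\xi\le c\|D_m\xi\|^2\le cX^2.$$

Since $(Am,\xi_i\times m)_h=-(T_1,\xi_i)_h$, expanding the quadratic functional $E$ gives

$$E(m^+)-E(m)\le-\sum_ib_i(T_1,\xi_i)_h+cX^2.$$

At each node, $\Psi T_i$ is parallel to $\sigma(\zeta_i)$. Self-adjointness of $\Psi$ therefore cancels the precession term: $(T_i,\xi_i)_h=\gamma(T_i,\zeta_i)_h$. Also $(T_i,\zeta_1)_h=(T_1,\zeta_i)_h$. Hence

$$(T_1,\xi_i)_h-\gamma(T_1,\zeta_1)_h=(T_i-T_1,\ \gamma\zeta_i+\gamma\zeta_1-\xi_i)_h.$$

By (9), the right side is at most $cX^2$ in absolute value. Since $\sum b_i=1$,

$$E(m^+)-E(m)\le-\gamma\tau(\Psi T_1,T_1)_h+c_1X^2.$$

Finally, (7) gives $X^2\le k\kappa^{-1}\tau((I-R)\Psi T_1,T_1)_h$. Taking $\kappa\ge2c_1k/\gamma$ proves (5), and hence part (a). ∎

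We record one more estimate. For $v=\zeta_i-\zeta_1$, (7) and (9) give
$$\|v\|_h^2=(T_i-T_1,\tau\Psi v)_h\le cX\sqrt\tau\,\|v\|_h.$$
Also $\|\zeta_1\|_h^2\le\tau^2(\Psi T_1,T_1)_h$. The $L^2$ norms of $\xi_i$, $U_i-m$ and $m^+-m$ are at most $c\sum_j\|\zeta_j\|$. Thus

$$X^2+\tau^{-1}\big(\|\zeta_i\|^2+\|\xi_i\|^2+\|U_i-m\|^2+\|m^+-m\|^2\big)\le c\big(E(m)-E(m^+)\big).\tag{10}$$

## 5. Convergence to weak solutions

We follow the compactness strategy of [3, 5]. Regard all quantities of step $n$ as constant on $(t_n,t_{n+1})$. Put $p_i=\zeta_i/\tau_n$ and $\omega_i=\xi_i/\tau_n$, and let $\hat m$ be the piecewise linear time interpolant. Weak convergence refers to $L^2(\Omega_*)$, where $\Omega_*=\Omega\times(0,t_*)$.

**Compactness.** By (5) and (10), $\hat m$ is bounded in $L^\infty(H^1)$, and $p_i,\omega_i,\partial_t\hat m$ are bounded in $L^2(\Omega_*)$. Moreover,

$$\int_0^{t_*}\big(X^2+\|U_i-m\|^2+\|\hat m-m\|^2\big)\,dt\to0,\qquad\int_0^{t_*}(\Psi T_1,T_1)_h\,dt\le C.\tag{11}$$

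By the Rellich and Arzelà–Ascoli theorems, a subsequence of $\hat m$ converges to some $u$ in the senses stated in (b), and $u(0)=u_0$. The pointwise bound $||m|-1|\le ch\,Dm$ gives $|u|=1$.

Let $\phi$ be smooth on $\overline{\Omega_*}$. Then $|I_h\phi|_S\le C$. For $j\ge1$, the inequality $(1+x)(x/(1+x))^{2j}\le x$ on $[0,\infty)$ gives

$$\|R^{-1/2}(I-R)^jI_h\phi\|_h\le\sqrt{\kappa\tau_n}\,|I_h\phi|_S\le C\sqrt{\tau_{\max}}.\tag{12}$$

By (F2), $|(v,g)_h-(v,g)|\le ch\|v\|\|\nabla g\|$ for $v,g\in V_h^3$. The functions $I_h(m\times\phi)$ are bounded in $L^\infty(H^1)$ and converge to $u\times\phi$ in $L^2(\Omega_*)$. Testing with $\phi$ in $(\cdot,\cdot)_h$ and using (12), we obtain for finite element functions $v$:

$$v\rightharpoonup v_\infty\quad\Longrightarrow\quad v\times m\rightharpoonup v_\infty\times u\quad\text{and}\quad\Psi v\rightharpoonup v_\infty.\tag{13}$$

**The torque.** We have $(T_1,\phi)_h=-(\nabla m,\nabla I_h(\phi\times m))$. In this paragraph products are pointwise. On a cell with node $z$,
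$$\phi\times m=(\phi-\phi(z))\times(m-m(z))+\phi\times m(z)+\phi(z)\times(m-m(z)).$$
Interpolation reproduces the last term. Hence $|\nabla(I_h-I)(\phi\times m)|\le Ch(1+Dm)$, and

$$\int(T_1,\phi)_h\,dt=-\sum_j\iint(m\times\partial_jm)\cdot\partial_j\phi+O(h)\ \longrightarrow\ -\sum_j\iint(u\times\partial_ju)\cdot\partial_j\phi.$$

By (7), (11) and (12), $\int(T_1,(I-R)^jI_h\phi)_h\,dt\to0$. Taking $j=k$ and $j=1$ shows that the bounded sequences $p_1=\Psi T_1$ and $RT_1$ have the same weak limit $\mathcal T$. By density, $\mathcal T$ satisfies (3). Testing (3) with $\varphi u$, for smooth scalar $\varphi$, gives $\mathcal T\cdot u=0$.

By (9), $|(p_i-p_1,\phi)_h|\le CX$. Hence $p_i\rightharpoonup\mathcal T$ for every $i$.

**The equation.** The functions $\tau_n^{-1}\sigma(\zeta_i)\times U_i$ are bounded in $L^2(\Omega_*)$. At the nodes they differ from $p_i\times m$ by at most $c\tau_n|p_i|^2+|p_i||U_i-m|$, so the difference tends to zero in $L^1(\Omega_*)$. By (13),
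$$\omega_i\rightharpoonup\gamma\mathcal T+\beta\,\mathcal T\times u.$$
Likewise, Lemma 4 shows that $\partial_t\hat m-\sum_ib_i\,\omega_i\times m\to0$ in $L^1(\Omega_*)$. Therefore

$$\partial_tu=(\gamma\mathcal T+\beta\,\mathcal T\times u)\times u=-\beta\mathcal T-\gamma\,u\times\mathcal T.$$

Solving for $\mathcal T$ gives the formula in the definition of a weak solution.

**The energy inequality.** Since $\frac12(I+R)\Psi\ge R^2$, (5) implies, for $t_n\ge t$,
$$E(m^n)+\gamma\int_0^t\|RT_1\|_h^2\le E(m^0).$$
Insert $\|RT_1\|_h^2\ge2(RT_1,\phi)_h-\|\phi\|_h^2$ and pass to the limit with $t_n\to t$, so that $m^n\rightharpoonup u(t)$ in $H^1$. Then let $\phi\to\mathcal T$ in $L^2(\Omega_*)$. This proves (4), and hence part (b). ∎

## 6. The error estimate

### 6.1 Consistency

Let $\mathcal C$ be the space of smooth functions on $\overline\Omega$ whose normal derivatives of every odd order vanish on every face. On the torus, let $\mathcal C=C^\infty$. We use the same symbol for vector- and matrix-valued functions. The space $\mathcal C$ is closed under products and under $\Delta$. *Bounded* will mean bounded in every $C^j$ norm.

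**Lemma 5.** The solution in (c) satisfies $u(t)\in\mathcal C$ for all $t$. For $f$ in a bounded subset of $\mathcal C$ and $\phi\in V_h^3$,

$$\big|(\nabla I_hf,\nabla\phi)+(\Delta f,\phi)_h\big|+\big|((|\nabla I_hu|^2-|\nabla u|^2)f,\phi)_h\big|\le Ch^\ell\int(D\phi+\bar\phi).\tag{14}$$

*Proof.* Equation (1) implies
$$\Delta u=-|\nabla u|^2u+(\beta^2+\gamma^2)^{-1}(\gamma\,\partial_tu+\beta\,u\times\partial_tu).$$
Choose coordinates in which a given face lies in $\{x_d=0\}$. Suppose that the odd normal derivatives up to order $2j-1$ vanish there for all $t$. For $j=1$ this is the boundary condition. Then $u$ is even in $x_d$ up to $O(x_d^{2j+1})$. So are its time derivatives, its tangential derivatives and $|\partial_du|^2$. By the equation, so is $\partial_d^2u$. Hence $\partial_d^{2j+1}u=0$ on the face, and induction gives $u(t)\in\mathcal C$.

The first expression in (14) equals
$$(\nabla(I_hf-f),\nabla\phi)+\big[(\Delta f,\phi)_h-(\Delta f,\phi)\big].$$
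On each cell split $\phi=\phi(z)+(\phi-\phi(z))$ and expand $\Delta f$ by Taylor's formula. Exactness on $P_r$ and on $P_{r-2}\cdot\hat V$ bounds the local quadrature error by $C|K|(h^{r+1}\bar\phi+h^rD\phi)$. Gradients of interpolation errors are $O(h^r)$ pointwise. This proves (14) with exponent $r$.

In the Cartesian case the quadrature is exact on $P_{r-1}\cdot Q_r$, which gains one power of $h$ in the quadrature error. For $f\in P_{r+1}$, the function $\partial_j(I_hf-f)$ is a multiple of the cell's Legendre polynomial of degree $r$ in $x_j$. It is orthogonal to $\partial_j\phi$, and its quadrature sum is zero. By Taylor's formula, the first fact gains one power in $(\nabla(I_hf-f),\nabla\phi)$.

For the remaining term, write
$$|\nabla I_hu|^2-|\nabla u|^2=2\nabla u:\nabla(I_hu-u)+O(h^{2r}).$$
Freezing $\nabla u$, $f$ and $\phi$ at one node costs $C|K|h^{r+1}(D\phi+\bar\phi)$. By the second fact, the quadrature sum of $\nabla(I_hu-u)$ is $O(|K|h^{r+1})$. ∎

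Fix a step with $\tau=\tau_n\le\tau_0$. The threshold $\tau_0\le1$ will depend on $u$ and $\kappa$, but not on the mesh. Write $m=m^n$, $u=u(t_n)$ and $u^+=u(t_{n+1})$. Define smooth reference stages by

$$U_i^*=u+\sum_{j<i}a_{ij}\,\xi_j^*\times U_j^*,\qquad T_i^*=U_i^*\times\Delta U_i^*,\qquad\zeta_i^*=\tau T_i^*,\qquad\xi_i^*=\gamma\zeta_i^*+\beta\,\zeta_i^*\times U_i^*.$$

These are polynomials in $\tau$ with coefficients bounded in $\mathcal C$. For small $\tau_0$ we have $|\zeta_i^*|,|\xi^*|\le\mu/2$. Then $U_i^*=M_i(\xi^*)u$ and $M_i(\xi^*)=I+\tau B_i$, with $B_i$ bounded in $\mathcal C$.

The reference stages are those of the Runge–Kutta method for the vector field
$$v\mapsto\big(\gamma\,v\times\Delta v+\beta\,(v\times\Delta v)\times v\big)\times v.$$
This is a continuous polynomial map on $C^\infty(\overline\Omega)^3$, and $u(\cdot)$ is a smooth integral curve. By the Leibniz rule, the Taylor coefficients in $\tau$ of $U_{s+1}^*$ and $u^+$ are the usual finite sums of elementary differentials. They agree through order $k$ by the order conditions [19, §II.2]. Taylor's formula and $|u^+|=1$ give

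$$\|G(u,\xi^*)-u^+\|_{C^1}\le C\tau^{k+1}.\tag{15}$$

From now on, smooth functions in discrete expressions stand for their interpolants. Put

$$e=m-I_hu,\qquad\varepsilon=\|e\|_{H^1}+h^\ell+\tau^k.$$

We do not assume that $\varepsilon$ is small. We will use

$$\bar e\le2,\qquad|Dm-De|\le C,\qquad\text{and hence}\qquad\bar e\,Dm\le C(De+\bar e).\tag{16}$$

Define a pair of norms, dual to each other for $(\cdot,\cdot)_h$, by

$$\|v\|_+^2=\tau^{-1}(R^{-1}v,v)_h=\tau^{-1}\|v\|_h^2+\kappa|v|_S^2,\qquad\|g\|_-^2=\tau(Rg,g)_h.$$

The operators $R$ and $I-R$ are contractions for $\|\cdot\|_+$, and (7) gives

$$\|\tau Rg\|_+=\|g\|_-,\qquad\|\tau\Psi g\|_+\le k\|g\|_-\le k\sqrt\tau\,\|g\|_h.\tag{17}$$

**Lemma 6.** For $f$ bounded in $\mathcal C$, we have $\|\tau(I-\Psi)f\|_+\le C\sqrt\tau\,\varepsilon$.

*Proof.* The operator $L=-\Delta+|\nabla u|^2$ maps $\mathcal C$ to itself, because $|\nabla u|^2=-u\cdot\Delta u$. Let $r_f=SI_hf-I_hLf$. We have $\big||\nabla m|^2-|\nabla I_hu|^2\big|\le c\,De\,(Dm+C)$. Together with (14) and Lemma 2, this gives
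$$|(r_f,\phi)_h|\le C\varepsilon(\|\phi\|_h+|\phi|_S),\qquad\text{so}\qquad\|r_f\|_-\le C\varepsilon.$$
Since $(I-R)f=\kappa\tau R(Lf+r_f)$,
$$\|(I-R)^jf\|_+\le\kappa\tau\|(I-R)^{j-1}Lf\|_++C\varepsilon.$$
Iterate this and use $\|L^kf\|_+\le C(\tau^{-1/2}+\varepsilon)$. The result is
$$\|(I-R)^kf\|_+\le C(\tau^{k-1/2}+\varepsilon)\le C\tau^{-1/2}\varepsilon.\qquad∎$$

### 6.2 Stage errors

Put

$$g_i=T(U_i)-T_i^*,\qquad\chi_i=\zeta_i-\zeta_i^*,\qquad\eta_i=\xi_i-\xi_i^*,\qquad W_i=\sigma(\zeta_i)\times U_i-\zeta_i^*\times U_i^*,$$

$$N=\sum_{i=1}^s\big(\|g_i\|_-+\|\chi_i\|_++\|\eta_i\|_+\big).$$

Lemma 6, applied to $T_i^*$ and $T_i^*\times U_i^*$, gives

$$\|\chi_i-\tau\Psi g_i\|_++\|\eta_i-\gamma\tau\Psi g_i-\beta\Psi W_i\|_+\le C\sqrt\tau\,\varepsilon.\tag{18}$$

At each node, $\sigma(\zeta_i)=\vartheta_i\zeta_i$ with $0<\vartheta_i\le1$. Since $\vartheta_i=1$ when $|\chi_i|\le\mu/2$, we have $1-\vartheta_i\le2|\chi_i|/\mu$. Thus

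$$W_i=\vartheta_i\,\chi_i\times U_i+W_i',\qquad W_i'=(\vartheta_i-1)\,\zeta_i^*\times U_i+\zeta_i^*\times(U_i-U_i^*).$$

Using $|U_i-U_i^*|\le c(|\eta|+|e|)$ at the nodes, we get

$$\|W_i'\|_h\le C\tau(\sqrt\tau\,N+\varepsilon).\tag{19}$$

Estimates (17)–(19) yield

$$N\le c\sum_i\|g_i\|_-+C\tau N+C\sqrt\tau\,\varepsilon.\tag{20}$$

**Lemma 7.** $\ \|g_i-g_1\|_-\le(c\kappa^{-1}+C\tau)N+C\tau\varepsilon$.

*Proof.* Put $Z=M_i(\xi^*)m=m+\tau B_im$, $v=U_i^*+u$ and $w=B_iu$. By bilinearity, $g_i-g_1=J_1+\tau J_2+\tau J_3$, where

$$
\begin{aligned}
J_1&=T(U_i)-T(Z),\\
J_2&=T(Z+m,B_ie)+T(2e+\tau B_ie,\,I_hw),\\
J_3&=T(I_hv,I_hw)-\tfrac12I_h(v\times\Delta w+w\times\Delta v).
\end{aligned}
$$

For $J_1$, apply Lemma 4 to $U_i-Z$ with $x=\xi^*$ and $y=\eta$. Both $U_i$ and $Z$ are bounded, and $DZ\le c\,Dm+C\tau$. Lemmas 2 and 3 then give
$$|(J_1,\phi)_h|\le\big(c|\eta|_S+C\tau\|\eta\|\big)|\phi|_S\le(c\kappa^{-1}+C\tau)N\|\phi\|_+.$$

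For $J_2$, Lemma 3 and (16) give $|(J_2,\phi)_h|\le C\|e\|_{H^1}\|\nabla\phi\|$.

Finally,
$$J_3=-\tfrac12\,v\times(AI_hw+\Delta w)-\tfrac12\,w\times(AI_hv+\Delta v).$$
Applying (14) with test functions $\phi\times v$ and $\phi\times w$ gives $|(J_3,\phi)_h|\le Ch^\ell\|\phi\|_{H^1}$. Since $\|\phi\|_{H^1}\le c\|\phi\|_+$, the lemma follows. ∎

Insert Lemma 7 into (20). Choosing first $\kappa_0$ large and then $\tau_0$ small, we obtain

$$N\le c\|g_1\|_-+C\sqrt\tau\,\varepsilon.\tag{21}$$

Let $\mathcal R$ denote any quantity satisfying

$$|\mathcal R|\le(c\kappa^{-1}+C\sqrt\tau)N^2+C\tau\varepsilon^2.$$

By Young's inequality, $C\sqrt\tau\,\varepsilon N$ is of this form, because $C$ may depend on $\kappa$.

**Lemma 8.** $\ (g_1,\eta_i)_h=\gamma\tau(\Psi g_1,g_1)_h+\mathcal R$.

*Proof.* Lemma 7 and (18) give
$$(g_1,\eta_i)_h=(g_i,\eta_i)_h+\mathcal R=\gamma\tau(\Psi g_i,g_i)_h+\beta(\Psi g_i,W_i)_h+\mathcal R.$$
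By Lemma 7 and (17),
$$\tau(\Psi g_i,g_i)_h-\tau(\Psi g_1,g_1)_h=(g_i-g_1,\tau\Psi(g_i+g_1))_h=\mathcal R.$$
Since $\chi_i\cdot(\chi_i\times U_i)=0$ at every node,
$$(\Psi g_i,W_i)_h=(\Psi g_i-\tau^{-1}\chi_i,\ \vartheta_i\,\chi_i\times U_i)_h+(\Psi g_i,W_i')_h.$$
By (18), the first term is bounded by $C\varepsilon\sqrt\tau\,N$. By (17) and (19), the second is bounded by $C\sqrt\tau\,N(\sqrt\tau\,N+\varepsilon)$. ∎

### 6.3 Relative energy

Let $\langle v,w\rangle=((A+I)v,w)_h$. Its norm is equivalent to the $H^1$ norm. Define $\rho\in V_h^3$ and the corrected error $\theta$ by

$$(A+I)\rho=-(AI_hu+I_h\Delta u),\qquad\theta=e-\rho,$$

and define $\rho^+,\theta^+$ likewise at time $t_{n+1}$. Applying (14) to $u$ and to $(u^+-u)/\tau$ gives

$$\|\rho\|_{H^1}\le Ch^\ell,\qquad\|\rho^+-\rho\|_{H^1}\le C\tau h^\ell,\tag{22}$$

$$|\langle\theta,\phi\rangle|\le\int(c\,De+Ch^\ell)\,D\phi+\int(c\,\bar e+Ch^\ell)\,\bar\phi.\tag{23}$$

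Moreover $(A+I)\theta=Am+\Delta u+e$, so that

$$m\times(A+I)\theta=-g_1+e\times\Delta u+m\times e.\tag{24}$$

Split $\theta^+-\theta=\delta+\delta'$, where

$$
\begin{aligned}
\delta&=G(m,\xi)-G(m,\xi^*),\\
\delta'&=[G(m,\xi^*)-m]-[G(u,\xi^*)-u]+[G(u,\xi^*)-u^+]-(\rho^+-\rho).
\end{aligned}
$$

**The term $\delta'$.** The function $H(x,v)=\tau^{-1}(G(v,\xi^*(x))-v)$ is bounded in $C^2(\overline\Omega\times\mathbb S^2)$. Extend it radially, with a cutoff, to $v\in\mathbb R^3$. At the nodes,
$$H(x,m)-H(x,u)=\Big(\int_0^1\partial_vH(x,u+te)\,dt\Big)e.$$
By the product rule and (16), the interpolant of this expression has $H^1$ norm at most $C\|e\|_{H^1}$. With (15) and (22), we obtain $\|\delta'\|_{H^1}\le C\tau\varepsilon$.

**The term $\delta$.** Lemma 4 and (8) give $\delta=\sum_ib_i\,\eta_i\times m+q$, with

$$\|\delta\|_{H^1}\le c|\eta|_S+C\|\eta\|\le(c\kappa^{-1/2}+C\sqrt\tau)N,$$

$$\bar q\le c\bar\eta^2+C\tau\bar\eta,\qquad Dq\le c\,\bar\eta\,D_m\eta+C\tau(D_m\eta+\bar\eta).$$

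Insert $q$ into (23). The terms carrying a factor $\tau$ contribute at most $C\tau\varepsilon N$. In the other terms use $De\le Dm+C$, $\bar e\le2$ and $\bar\eta\,Dm\le D_m\eta$. This gives

$$|\langle\theta,q\rangle|\le c|\eta|_S^2+C\|\eta\|\,|\eta|_S+C\|\eta\|^2+C\tau\varepsilon N,$$

so $\langle\theta,q\rangle=\mathcal R$. By (24) and Lemma 8,

$$\langle\theta,\eta_i\times m\rangle=(m\times(A+I)\theta,\eta_i)_h=-(g_1,\eta_i)_h+\mathcal R=-\gamma\tau(\Psi g_1,g_1)_h+\mathcal R.$$

**Conclusion.** Since $\sum b_i=1$, these estimates give

$$\tfrac12\langle\theta^+,\theta^+\rangle-\tfrac12\langle\theta,\theta\rangle=\langle\theta,\delta+\delta'\rangle+\tfrac12\langle\delta+\delta',\delta+\delta'\rangle=-\gamma\tau(\Psi g_1,g_1)_h+\mathcal R.$$

By $\Psi\ge R$ and (21), the right side is at most

$$(-\gamma+c\kappa^{-1}+C\sqrt\tau)\,\|g_1\|_-^2+C\tau\varepsilon^2.$$

Increase $\kappa_0$, independently of $u$, and then decrease $\tau_0$, so that the first coefficient is nonpositive. By (22),

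$$\langle\theta^+,\theta^+\rangle\le(1+C\tau)\langle\theta,\theta\rangle+C\tau(h^{2\ell}+\tau^{2k}).$$

The discrete Gronwall inequality and (22) prove (6) when $\tau_{\max}\le\tau_0$.

If $\tau_{\max}>\tau_0$, part (a) gives
$$\|m^n-I_hu(t_n)\|_{H^1}\le C+\|m^0-I_hu(0)\|_{H^1}.$$
This implies (6) after multiplying $C$ by $\tau_0^{-k}$. Theorem 1 is proved. ∎

## 7. Simplicial elements of every degree

**Proposition 9.** For every $d$ and $r\ge1$ there is an element on the $d$-simplex satisfying (F1)–(F3).

*Proof.* In the dual of $P_{2r}$, consider the convex cone generated by evaluations at interior points of $\hat K$. The integral over $\hat K$ is an interior point of this cone. Otherwise, separation would give a nonzero polynomial $f\ge0$ on $\hat K$ with $\int f\le0$.

Let $\mathcal L$ be the set of Lagrange nodes of degree $r$. For small $\epsilon>0$, the functional $f\mapsto\int f-\epsilon\sum_{z\in\mathcal L}f(z)$ still lies in the cone. This gives a quadrature rule with positive weights $w_z$ that is exact on $P_{2r}$. Its nodes are $\mathcal L$ and a disjoint finite set $\mathcal L'$ of interior points.

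Let $b$ be the product of the barycentric coordinates, let $P$ be the space of all polynomials, and fix a unit vector $\mathbf a$. For each $z\in\mathcal L'$, choose $\varphi_z\in b^2P$ such that, for all nodes $y$ and all $f\in P_r$,

$$\varphi_z(y)=\delta_{zy},\qquad\nabla\varphi_z(y)=\delta_{zy}\,\mathbf a,\qquad\int_{\hat K}\varphi_zf=w_zf(z).$$

The conditions at boundary nodes hold automatically. The remaining conditions, with $f$ running through a basis of $P_r$, are solvable because their functionals are linearly independent on $b^2P$. Indeed, a combination annihilating $b^2P$ annihilates $b^2C^1(\hat K)$ by density. It then vanishes as a distribution in the interior, so it is trivial.

Put $\hat V=P_r+\operatorname{span}\{\varphi_z\}$. Evaluating a function first on $\mathcal L$ and then on $\mathcal L'$ proves unisolvence. Doing the same with its gradient proves (F3). Boundary traces and boundary nodes are those of the $P_r$ Lagrange element, which gives (F1). The quadrature is exact on $P_r\cdot\hat V$ by construction, which gives (F2). ∎
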